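# Maximal subgroups of free idempotent generated semigroups: sharp realisation theorems and the full linear monoid in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every group is a maximal subgroup of the free idempotent generated semigroup over a band with only three elements outside its minimal ideal. The band can be taken finite if the group is finitely presented. With two such elements, only free groups occur. A variety of bands realises all groups exactly when it properly contains the regular bands. For the monoid of $n\times n$ matrices over a division ring $Q$, the maximal subgroup in rank $r$ is $GL_r(Q)$ for all $1\le r\le n-2$, which settles the ranks left open by Dolinka and Gray. We prove this last result in a form valid over every ring of finite stable rank.

## 1. Introduction

Let $S$ be a semigroup with set of idempotents $E$. The free idempotent generated semigroup over $S$ is
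$$IG(S)=\langle\, \bar e\ (e\in E)\mid \bar e\bar f=\overline{ef}\ \text{ whenever } \{ef,fe\}\cap\{e,f\}\ne\emptyset\,\rangle .$$
Let $\phi:IG(S)\to S$ be the homomorphism $\bar e\mapsto e$. We say that $S$ *realises* a group $G$ if $G$ is isomorphic to a maximal subgroup of $IG(S)$. For regular $S$, the free regular idempotent generated semigroup $RIG(E)$ has the same maximal subgroups [BMM1, Theorem 3.6], so our results apply to it too.

### Previous results

Brittenham, Margolis and Meakin [BMM1] found the first non-free maximal subgroup. They realised $\mathbb Z^2$ by a finite regular semigroup with four idempotents outside a completely 0-simple ideal. Their theorem has been extended in three directions.

**Arbitrary groups.** Gray and Ruškuc [GR] realised every group, and Gould and Yang [GY] gave another construction. Dolinka and Ruškuc [DR] realised every group by a band (a semigroup of idempotents), finite if the group is finitely presented. For a presentation $\langle A\mid\Sigma\rangle$ with relations of the form $xy=z$, their band has $1+2|A|+|\Sigma|$ elements outside a minimal ideal of size $(2|A|+2)\times(|A|+2)$.

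**Varieties of bands.** Let $\mathbf{RB}$ be the variety of *regular bands*, defined by $xyxzx=xyzx$. Let $\mathbf{RSNB}$ be the band variety defined by $xyz=xzxyz$, and $\mathbf{LSNB}$ its dual. Dolinka [Do1] proved that a band variety realises only free groups exactly when it lies in $\mathbf{LSNB}$ or $\mathbf{RSNB}$. He also realised finite direct products of finitely generated free groups by regular bands [Do2]. He asked which groups are realised by $\mathbf{RB}$ and by each larger variety [Do1, Problem 2].

**Matrices.** Let $Q$ be a division ring. The maximal subgroup of $IG(M_n(Q))$ at an idempotent of rank $r\geq1$ is known to be $GL_r(Q)$ when $r=1$ and $n\ge3$ [BMM2], and when $r<n/3$ [DG]. Dolinka and Gray [DG] left the higher ranks open. In rank $n-1$ the group is free [BMM2].

### New results

**Theorem A.**

1. Every group $G$ is realised by a band with exactly three elements outside its minimal ideal, and exactly six $\mathcal R$-classes in that ideal. If $G$ is finitely presented, the band can be taken finite, of size linear in the length of a presentation.
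2. A band with at most two elements outside its minimal ideal realises only free groups.

**Theorem B.** Every group realised by a regular band has torsion-free abelianisation. For a variety $\mathbf V$ of bands, the following are equivalent:

1. every group is realised by a member of $\mathbf V$;
2. every finitely presented group is realised by a finite member of $\mathbf V$;
3. $\mathbb Z/2$ is realised by a member of $\mathbf V$;
4. $\mathbf V$ properly contains $\mathbf{RB}$.

Rings are associative with identity. A row $(a_1,\dots,a_k)$ over $R$ is *unimodular* if $\sum a_iR=R$. The *stable rank* $\operatorname{sr}(R)$ is the least $d\ge1$ with the following property: for every unimodular row $(a_1,\dots,a_k)$ with $k>d$, some row $(a_2+a_1b_2,\dots,a_k+a_1b_k)$ is unimodular (see [Va]). Division rings, local rings and finite rings have stable rank 1.

**Theorem C.** Let $R$ be a ring, and let $r\ge1$ and $n-r\ge\operatorname{sr}(R)+1$. Put $e=\operatorname{diag}(I_r,0)\in M_n(R)$. Then $\phi$ maps the maximal subgroup of $IG(M_n(R))$ at $\bar e$ isomorphically onto $GL_r(R)$. For $R=\mathbb Z$ this holds whenever $1\le r\le n-2$.

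Over a division ring every idempotent matrix is conjugate to some $\operatorname{diag}(I_r,0)$. Adding the known ranks $0$, $n-1$ and $n$ gives the complete answer.

**Corollary D.** For every division ring $Q$, the maximal subgroup of $IG(M_n(Q))$ at an idempotent of rank $r$ is trivial if $r\in\{0,n\}$, is $GL_r(Q)$ if $1\le r\le n-2$, and is free if $r=n-1$.

For $n\ge3$ the group $GL_{n-1}(Q)$ has torsion and so is not free. Hence $\operatorname{sr}(R)+1$ cannot be replaced by $\operatorname{sr}(R)$ in Theorem C.

Theorem B solves Dolinka's problem for every variety properly containing $\mathbf{RB}$. For $\mathbf{RB}$ itself it shows that not all groups occur, but it does not describe exactly which do.

## 2. Proof of Theorem A

### 2.1. The presentation for bands

Let $D=I\times J$ be a $\mathcal D$-class of a band $B$. Let $B_D$ be the subband of elements whose $\mathcal D$-class is above or equal to $D$. It acts on the left of $I$ and on the right of $J$ by
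$$t(i,j)=(ti,j),\qquad (i,j)t=(i,jt).$$
We call elements of $I$ *rows* and elements of $J$ *columns*.

Given group elements $f_{ij}$, call $I'\times J'$ *flat* if
$$f_{ij}^{-1}f_{il}=f_{kj}^{-1}f_{kl}\qquad(i,k\in I',\ j,l\in J').$$
An equivalent form of this equation is $f_{kj}f_{ij}^{-1}=f_{kl}f_{il}^{-1}$.

**Proposition 2.1** ([GR, Theorem 5]; [Do1, Corollary 5]). Choose any base row $i_0$ and base column $j_0$. The maximal subgroup of $IG(B)$ at an element of $D$ has generators $f_{ij}$ $(i\in I,\ j\in J)$, subject to $f_{i_0j}=f_{ij_0}=1$ and
$$tI\times\{j,jt\}\ \text{ and }\ \{i,ti\}\times Jt\ \text{ are flat}\qquad(t\in B_D,\ i\in I,\ j\in J).\tag{2.1}$$

Elements $t\in D$ contribute only trivial relations.

### 2.2. Three elements suffice

As in [DR], we put a left zero semigroup above a rectangular band. The difference is that we encode the whole presentation in the columns.

Write $G=\langle A\mid\Sigma\rangle$ with all relations of the form $xy=z$, where $x,y,z\in A$. Any presentation can be put in this form by adding generators for the identity, for inverses and for prefixes of relators. For a finite presentation, this increases the length only linearly.

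Let $X=A\sqcup\{o\}$. Let $T\subseteq X^3$ consist of the triples $(x,y,z)$ coming from $\Sigma$, together with $(x,o,x)$ and $(o,x,x)$ for all $x\in X$. Then
$$G=\langle X\mid u_1u_2=u_3\ \ (u\in T)\rangle .$$
For each $a\in\{1,2,3\}$ and $x\in X$, choose a triple $v(a,x)\in T$ whose $a$-th coordinate is $x$. Put
$$I=\{1,2,3,1',2',3'\},\qquad J=T\sqcup(\{1,2,3\}\times T).$$

Define $t_1,t_2,t_3$, acting on the left of $I$ and on the right of $J$, as follows. For distinct $a,b\in\{1,2,3\}$ and $u\in T$, set
$$t_aa=t_aa'=a',\qquad t_ab=t_ab'=b,$$
$$ut_a=u,\qquad (a,u)t_a=u,\qquad (a,u)t_b=v(a,u_a).$$
On both sets, $t_at_b=t_a$ for all $a,b$. So these three pairs of maps, together with all pairs of constant maps, form a band
$$B=\{t_1,t_2,t_3\}\sqcup(I\times J)$$
with minimal ideal $I\times J$. For a finite presentation,
$$|B|=24(|\Sigma|+2|A|+1)+3.$$

Apply Proposition 2.1 with base row $1$ and base column $(o,o,o)$. The relations of the second kind in (2.1) say that each $\{a,a'\}\times T$ is flat. This means $f_{a'u}=f_{au}$ for $u\in T$, so we eliminate the generators $f_{a'u}$.

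The relations of the first kind are trivial for columns in $T$. Take a column $j=(a,u)$, and write $v=v(a,u_a)$ and $\{a,b,c\}=\{1,2,3\}$. Apart from $f_{1j}=1$, the only relations involving column $j$ say that
$$\{a',b,c\}\times\{j,u\},\qquad \{a,b',c\}\times\{j,v\},\qquad \{a,b,c'\}\times\{j,v\}$$
are flat.

The last two blocks share the row $a$, and their union contains row $1$. So they say exactly that $f_{ij}=f_{iv}$ for all $i\ne a'$. The first block then defines $f_{a'j}$ and imposes one further relation:
$$f_{bu}f_{cu}^{-1}=f_{bv}f_{cv}^{-1}.\tag{2.2}$$
We can therefore eliminate every column outside $T$, keeping the relations (2.2).

For $u\in T$ we have $f_{1u}=1$. Replace the generators $f_{2u},f_{3u}$ by
$$g_1(u)=f_{2u}f_{3u}^{-1},\qquad g_2(u)=f_{3u},\qquad g_3(u)=f_{2u},$$
subject to $g_1(u)g_2(u)=g_3(u)$. The relations (2.2) say exactly that $g_a(u)$ depends only on $u_a$. Write it as $[u_a]_a$. The presentation becomes
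$$\big\langle\, [x]_a\ (x\in X,\ a=1,2,3)\ \big|\ [o]_a=1,\quad [u_1]_1[u_2]_2=[u_3]_3\ (u\in T)\,\big\rangle .$$
The triples $(x,o,x)$ and $(o,x,x)$ give $[x]_1=[x]_3=[x]_2$. What remains is our presentation of $G$. This proves part 1. ∎

### 2.3. Two elements do not suffice

Let $K=I\times J$ be the minimal ideal of $B$, with $|B\setminus K|\le2$. Every other $\mathcal D$-class has one row or one column, so its group is trivial. Let $H$ be the group belonging to $K$. If $B=K$, then $H$ is free by Proposition 2.1. Otherwise write $B\setminus K=\{s,t\}$, allowing $s=t$.

Put $I_0=sI\cup tI$ and $J_0=Js\cup Jt$. Choose the base row in $sI$ and the base column in $Js$. We first remove the rows outside $I_0$ and the columns outside $J_0$.

A generator $f_{ij}$ with $i\notin I_0$ and $j\notin J_0$ occurs in no relation. For $j\notin J_0$, the relations involving column $j$ can be written, with one new generator $\beta_j$, as
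$$f_{ij}=f_{i,js}\quad(i\in sI),\qquad f_{ij}=f_{i,jt}\,\beta_j\quad(i\in tI).$$
Eliminate these $f_{ij}$. If $sI\cap tI$ is empty, then $\beta_j$ is a free generator. Otherwise we eliminate $\beta_j$ too, and what remains is the flatness of $(sI\cap tI)\times\{js,jt\}$. Rows outside $I_0$ are treated dually.

Thus $H$ is the free product of a free group and a group $H_0$. The group $H_0$ has the presentation of Proposition 2.1 restricted to $I_0\times J_0$, with the additional relations that
$$(sI\cap tI)\times\{js,jt\}\quad(j\notin J_0),\qquad \{si,ti\}\times(Js\cap Jt)\quad(i\notin I_0)\tag{2.3}$$
are flat.

It remains to show that $H_0$ is free. Distinct elements $s,t$ lie in strictly comparable $\mathcal D$-classes, in the same class, or in incomparable classes. So, up to duality and interchanging $s$ and $t$, there are four cases.

*Case 1: $s=t$.* All the flatness relations of $H_0$ are trivial, so $H_0$ is free.

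*Case 2: $st=ts=s$.* Here $t$ acts identically on $I_0=tI$ and $J_0=Jt$. Since $js=(jt)s$ and $si=s(ti)$, the relations (2.3) are among those given by $s$. So $H_0$ has a presentation of the original form involving $s$ alone. It is free by the reduction above and Case 1.

*Case 3: $st=s$ and $ts=t$.* Here $Js=Jt=J_0$, so the relations of the first kind in (2.1) are trivial on $J_0$. Flatness of a block $\{i,k\}\times J_0$ says that $f_{ij}=f_{kj}$ for $j\in J_0$. If $sI\cap tI\neq\emptyset$, choose the base row in this set. The first family in (2.3) then says that $f_{i,js}=f_{i,jt}$ for $i\in sI\cap tI$. Every relation now identifies a generator with another generator or with $1$, so $H_0$ is free.

*Case 4: $st,ts\in K$.* Write $st=(p,q')$ and $ts=(q,p')$. The sets $sI\cap tI$ and $Js\cap Jt$ have at most one element each, so (2.3) is trivial. Take base row $p$ and base column $p'$. The relations from $s$ say that $f_{ij}=1$ on $sI\times Jt$ and on $tI\times Js$. Given these, the relations from $t$ say that $f_{iq'}$ is independent of $i\in tI$, and that $f_{qj}$ is independent of $j\in Jt$. As in Case 3, $H_0$ is free. ∎

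## 3. Proof of Theorem B

### 3.1. The obstruction for regular bands

Let $B$ be a regular band, let $D=I\times J$ be a $\mathcal D$-class, and let $H$ be the group of Proposition 2.1.

Finitely generated bands are finite. So the presentation shows that $H$ is the direct limit of the corresponding groups for the finite subbands of $B_D$ containing $(i_0,j_0)$. Abelianisation commutes with direct limits, and a direct limit of torsion-free abelian groups is torsion-free. We may therefore assume that $B$ is finite.

Let $M$ be $B_D$ with an identity adjoined, and let $\Lambda=\mathbb Z[M]$. Let $U\subseteq\mathbb Z[I]$ and $W\subseteq\mathbb Z[J]$ consist of the elements with coefficient sum zero. Then $U$ is a left $\Lambda$-module and $W$ is a right $\Lambda$-module.

**Step 1: $H^{\rm ab}\cong W\otimes_\Lambda U$.** Identify $f_{ij}$ with $(j-j_0)\otimes(i-i_0)$. For $i\ne i_0$ and $j\neq j_0$, these elements form a basis of $W\otimes_{\mathbb Z}U$. Flatness of $\{i,k\}\times\{j,l\}$ becomes $(l-j)\otimes(i-k)=0$. So the relations (2.1) for $t$ span
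$$W(1-t)\otimes tU+Wt\otimes(1-t)U.$$
This is also the span of the elements
$$wt\otimes u-w\otimes tu=wt\otimes(1-t)u-w(1-t)\otimes tu,$$
as one sees by replacing $w$ with $wt$, or $u$ with $tu$. This proves Step 1.

**Step 2: splitting the tensor product.** Take $z\in D$ in the identities $xyxzx=xyzx$ and $xzxyx=xzyx$. This gives
$$(xyx)i=(xy)i,\qquad j(xyx)=j(yx)\qquad(x,y\in M,\ i\in I,\ j\in J).\tag{3.1}$$
Hence in $W\otimes_\Lambda U$ we have
$$w\otimes xyu=w\otimes xyxu=wxyx\otimes u=wyx\otimes u=w\otimes yxu.$$
Let $\mathfrak c$ be the ideal of $\Lambda$ generated by all $xy-yx$. It follows that
$$W\otimes_\Lambda U\cong (W/W\mathfrak c)\otimes_{\Lambda/\mathfrak c}(U/\mathfrak cU).$$

For each function $\chi:M\to\{0,1\}$, put
$$\epsilon_\chi=\prod_{\chi(t)=1}t\prod_{\chi(t)=0}(1-t)$$
in the commutative ring $\Lambda/\mathfrak c$. These are orthogonal idempotents with sum $1$, and $t\epsilon_\chi=\chi(t)\epsilon_\chi$. Therefore
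$$H^{\rm ab}\cong\bigoplus_\chi W_\chi\otimes_{\mathbb Z}U_\chi,\qquad\text{where}\quad U_\chi=U\Big/\sum_{t\in M}(t-\chi(t))U$$
and $W_\chi$ is defined dually.

**Step 3: $U_\chi$ and $W_\chi$ are free abelian.** (For related homological calculations with left regular bands, see [MSS].) If $\chi$ is not a monoid homomorphism, then $U_\chi=0$.

Otherwise let $F=\chi^{-1}(1)$, and let $z\in F$ be the product of all elements of $F$ in some order. By (3.1), $zx$ and $z$ act in the same way on $I$ for every $x\in F$. So $u\mapsto zu$ induces a map
$$U_\chi\longrightarrow zU\Big/\sum_{t\notin F}ztU.$$
The inclusion $zU\subseteq U$ induces an inverse, because $\chi(z)=1$ and $\chi(zt)=0$ for $t\notin F$.

Now $zU$ is the sum-zero subgroup of $\mathbb Z[zI]$, and $ztU$ is spanned by the differences of elements of $ztI\subseteq zI$. So the quotient is the sum-zero subgroup of the free abelian group on a quotient set of $zI$. It is therefore free abelian. The argument for $W_\chi$ is dual.

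Hence $H^{\rm ab}$ is free abelian when $B$ is finite, and torsion-free in general. ∎

### 3.2. The classification of varieties

We use one fact about the lattice of band varieties, which was determined by Biryukov, Fennemore and Gerhard (see [Ge] and [Do1, Figure 1]). Every band variety satisfies exactly one of the following:

- it is contained in $\mathbf{LSNB}$ or $\mathbf{RSNB}$, and does not contain $\mathbf{RB}$;
- it equals $\mathbf{RB}$;
- it contains $\mathbf{RB}\vee\mathbf{LSNB}$ or $\mathbf{RB}\vee\mathbf{RSNB}$.

In the first case only free groups are realised [Do1, Theorem 1]. In the second, $\mathbb Z/2$ is not realised, by §3.1. So (3) implies (4). Clearly each of (1) and (2) implies (3).

Assume (4). The band $B$ of §2.2 embeds in $B_I\times B_J$, where $B_I$ and $B_J$ are the bands of maps that it induces on $I$ and on $J$.

The band $B_I$ satisfies $xyx=xy$. Indeed, if $x$ or $y$ is constant, both sides equal the constant map $xy$, and otherwise both equal $x$. Thus $B_I\in\mathbf{RB}$.

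The band $B_J$ satisfies $xyz=xzxyz$. If one of $x,y,z$ is constant, both sides equal the constant map $xyz$, and otherwise both equal $x$. Thus $B_J\in\mathbf{RSNB}$.

Hence $B\in\mathbf{RB}\vee\mathbf{RSNB}$ and $B^{\rm op}\in\mathbf{RB}\vee\mathbf{LSNB}$, so one of them lies in $\mathbf V$. Both realise $G$, since $G^{\rm op}\cong G$. This gives (1) and (2). (The bands of [DR] would also serve for this last implication.) ∎

## 4. Proof of Theorem C

We let the Steinberg group act on a set that records products in $IG(M_n(R))$. Injectivity of $\phi$ then follows from stability in algebraic $K$-theory.

Write $n=r+m$ with $r\geq1$ and $m\ge2$, and use block matrices of these sizes. Let $H$ be the maximal subgroup of $IG=IG(M_n(R))$ at $\bar e$. For $g\in GL_n(R)$ put $e_g=geg^{-1}$.

For idempotents, $f\,\mathcal R\,f'$ means $ff'=f'$ and $f'f=f$. Dually, $f\,\mathcal L\,f'$ means $ff'=f$ and $f'f=f'$. An *$E$-path* is a sequence of idempotents in which consecutive terms are $\mathcal R$- or $\mathcal L$-related. We use three standard facts, valid for arbitrary semigroups and recalled in [BMM1, §§2–3].

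- The product along an $E$-path is $\mathcal R$-related to its first term and $\mathcal L$-related to its last (Miller and Clifford).
- Every regular element of an idempotent generated semigroup is the product along an $E$-path [Fi].
- The idempotents of $IG$ are exactly the elements $\bar f$, and $f\mapsto\bar f$ preserves and reflects $\mathcal R$ and $\mathcal L$ [Ea].

Together these show that $H$ consists exactly of the products $\bar f_0\cdots\bar f_k$ along $E$-paths with $f_0=f_k=e$.

### 4.1. A permutation group

Put
$$x(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad \ell(h)=\begin{pmatrix}1&0\\0&h\end{pmatrix}\quad(h\in GL_m(R)).$$
These matrices form subgroups $U^+$, $U^-$ and $L$ of $GL_n(R)$, respectively. Let $P^\pm=U^\pm L$, which are also subgroups.

The idempotents $\mathcal R$-related to $e$ are exactly the $e_z$ with $z\in U^+$. Those $\mathcal L$-related to $e$ are exactly the $e_z$ with $z\in U^-$. Since $L$ centralises $e$, we have $e_{gz}\,\mathcal R\,e_g$ for $z\in P^+$, and $e_{gz}\,\mathcal L\,e_g$ for $z\in P^-$.

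Let
$$\Omega=\{(s,g)\in IG\times GL_n(R): s\bar e_g=s\}.$$
For $z\in P^+\cup P^-$, define a map $\hat z:\Omega\to\Omega$ by
$$(s,g)\hat z=(s\bar e_{gz},\,gz).$$

For $z,z'\in P^+$ we have $\bar e_{gz}\bar e_{gzz'}=\bar e_{gzz'}$, so this is a right action of $P^+$. For $z\in P^-$ we have $\bar e_g\bar e_{gz}=\bar e_g$, and hence
$$(s,g)\hat z=(s,gz)\qquad(z\in P^-).\tag{4.1}$$
So it is also a right action of $P^-$. Let $\Gamma$ be the group of permutations of $\Omega$ generated by all the $\hat z$.

**Lemma 4.1.** Suppose $ca=a$ and $bc=0$ for some idempotent $c\in M_m(R)$. Put $x=x(b)$, $y=y(a)$ and $\ell=\ell(1-ab)$. Then $\hat x\hat y=\hat y\hat x\hat\ell$.

*Proof.* We have $ba=0$, so $1-ab$ is invertible and $xy=yx\ell$. By (4.1), the two sides send $(s,g)$ to $(s\bar e_{gx},gxy)$ and $(s\bar e_{gyx},gxy)$. So it suffices to prove $\bar e_g\bar e_{gyx}=\bar e_{gx}$. Conjugation by $g$ induces an automorphism of $IG$, so we may take $g=1$.

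Following the singular square computation in [BMM2], consider the idempotents
$$e_x=\begin{pmatrix}1&-b\\0&0\end{pmatrix},\quad e_y=\begin{pmatrix}1&0\\a&0\end{pmatrix},\quad e_{yx}=\begin{pmatrix}1&-b\\a&-ab\end{pmatrix},\quad t=\begin{pmatrix}1&-b\\0&c\end{pmatrix}.$$
They satisfy $te=e$, $et=e_x$, $te_y=e_y$ and $e_yt=e_{yx}$. The defining relations of $IG$ now give
$$\bar e\,\bar e_{yx}=\bar e\,\bar e_y\bar t=\bar e\,\bar t=\bar e_x.\qquad∎$$

### 4.2. The Steinberg relations hold in $\Gamma$

Write ${}^uv=uvu^{-1}$ and $[u,v]=uvu^{-1}v^{-1}$. Then
$$[u,vw]=[u,v]\cdot{}^v[u,w],\qquad [uv,w]={}^u[v,w]\cdot[u,w].\tag{4.2}$$

For $n\geq3$, the Steinberg group $St_n(R)$ has generators $x_{\mu\nu}(a)$, where $a\in R$ and $\mu\ne\nu$ lie in $\{1,\dots,n\}$. Its relations are
$$x_{\mu\nu}(a)x_{\mu\nu}(b)=x_{\mu\nu}(a+b),$$
$$[x_{\mu\nu}(a),x_{\kappa\lambda}(b)]=1\quad(\nu\ne\kappa,\ \mu\ne\lambda),$$
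$$[x_{\mu\nu}(a),x_{\nu\lambda}(b)]=x_{\mu\lambda}(ab)\quad(\mu\ne\lambda).$$
Let $\pi:St_n(R)\to GL_n(R)$ send $x_{\mu\nu}(a)$ to $1+aE_{\mu\nu}$. Its image is the elementary group $E_n(R)$.

If $\max(\mu,\nu)>r$, then $1+aE_{\mu\nu}\in P^+\cup P^-$. Let $X_{\mu\nu}(a)\in\Gamma$ be the corresponding permutation.

**Proposition 4.2.** For any ring $R$ and $m\ge2$, there is a homomorphism $\theta:St_n(R)\to\Gamma$ with $\theta(x_{\mu\nu}(a))=X_{\mu\nu}(a)$ whenever $\max(\mu,\nu)>r$.

Recovering a Steinberg group from two opposite unipotent subgroups is a familiar idea; compare [LN].

*Proof.* Throughout the proof, $i,j,k,l\le r<p,q$.

The Steinberg relations among the $X_{ip}$ and $X_{pq}$ hold because $P^+$ acts on $\Omega$. Those among the $X_{pi}$ and $X_{pq}$ hold because $P^-$ acts. For $p\ne q$, Lemma 4.1 with $c=E_{qq}$ gives
$$[X_{ip}(a),X_{qj}(b)]=1\quad(i\ne j),\qquad [X_{qi}(b),X_{ip}(a)]=X_{qp}(ba).$$
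For the second formula we also use that $X_{qp}(R)$ commutes with both entries of the commutator. So every Steinberg relation not involving a generator $x_{ij}$ holds. It remains to define the $X_{ij}$ and check their relations.

**Definition of $X_{ij}$.** Fix $i\ne j$, and put
$$N_p=\langle X_{ip}(R),X_{pj}(R)\rangle,\qquad C_p(a,b)=[X_{ip}(a),X_{pj}(b)].$$
Let $p\ne q$; this is where we use $m\ge2$. The groups $N_p$ and $N_q$ commute elementwise. Conjugating the relation $[X_{iq}(a),X_{pj}(b)]=1$ by $X_{qp}(c)$ gives
$$1=[X_{ip}(-ac)X_{iq}(a),\ X_{qj}(cb)X_{pj}(b)]=C_p(-ac,b)\,C_q(a,cb).\tag{4.3}$$

Taking $c=-1$ shows that $C_p(a,b)\in N_q$. So $C_p(a,b)$ is central in $N_p$, and by (4.2) it is additive in each variable. Now (4.3) reads
$$C_p(ac,b)=C_q(a,cb).$$
Taking $c=1$ shows that $C_p$ is independent of $p$. Taking $b=1$ then shows that $C_p(a,c)$ depends only on $ac$.

Define $X_{ij}(c)=C_p(c,1)$. This is additive in $c$, and $[X_{ip}(a),X_{pj}(b)]=X_{ij}(ab)$ for every $p$.

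**The remaining relations.** In (a)–(d) we take $p\ne q$ and write $X_{ij}(c)=[X_{ip}(c),X_{pj}(1)]$.

(a) The elements $X_{kq}(d)$ with $k\ne j$, and $X_{qk}(d)$ with $k\ne i$, commute with both entries. So they commute with $X_{ij}(c)$.

(b) Conjugation by $X_{pq}(d)$ fixes the second entry and multiplies the first by $X_{iq}(-cd)\in N_q$. So it fixes $X_{ij}(c)$.

(c) By (4.2),
$${}^{X_{jq}(d)}X_{ij}(c)=[X_{ip}(c),\,X_{pj}(1)X_{pq}(-d)]=X_{ij}(c)X_{iq}(-cd).$$
Together with (a), this gives $[X_{ij}(c),X_{jq}(d)]=X_{iq}(cd)$.

(d) Similarly,
$${}^{X_{qi}(d)}X_{ij}(c)=[X_{ip}(c)X_{qp}(dc),\,X_{pj}(1)]=X_{qj}(dc)X_{ij}(c).$$
So $[X_{qi}(d),X_{ij}(c)]=X_{qj}(dc)$.

(e) If $k\ne j$ and $l\ne i$, then $X_{ij}(c)$ commutes with $X_{kl}(d)=[X_{kp}(d),X_{pl}(1)]$, by (a).

(f) If $i,j,l$ are distinct, then (a), (c) and (4.2) give
$${}^{X_{ij}(c)}X_{jl}(d)=[X_{ip}(cd)X_{jp}(d),\,X_{pl}(1)]=X_{jl}(d)X_{il}(cd).$$
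The last two factors commute by (e). So $[X_{ij}(c),X_{jl}(d)]=X_{il}(cd)$.

This accounts for all the Steinberg relations. ∎

### 4.3. Stability

The next lemma is classical. It combines stability for $K_1$ (Bass, Vaserstein) with surjective stability for $K_2$ (Dennis, Vaserstein). We include a proof of the exact form we need, using the Dennis–Vaserstein decomposition (see [ST]).

**Lemma 4.3.** Let $d=\operatorname{sr}(R)$.

1. If $N\ge d+1$, then $GL_N(R)=E_N(R)\cdot\operatorname{diag}(1,GL_{N-1}(R))$.
2. Let $N\ge d+2$, and let $\sigma\in St_N(R)$ satisfy $\pi(\sigma)=\operatorname{diag}(1,h)$ with $h\in GL_{N-1}(R)$. Then $\sigma$ is a product of generators $x_{ij}(a)$ with $i,j\ge2$.

*Proof.* (1) Let $(a_1,\dots,a_N)$ be the first row of $g\in GL_N(R)$. By elementary column operations, make $(a_2,\dots,a_N)$ unimodular, then make $a_1=1$, and then clear the rest of the row. The lower right block is now invertible, so further column operations clear the rest of the first column. Thus $GL_N=\operatorname{diag}(1,GL_{N-1})E_N$. Now take inverses.

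(2) Define subgroups of $St_N(R)$ by
$$\mathcal A=\langle x_{ij}(R):i\ne N\rangle,\qquad \mathcal A_0=\langle x_{ij}(R):i,j<N\rangle,$$
$$\mathcal B=\langle x_{ij}(R):j\ne1\rangle,\qquad \mathcal B_0=\langle x_{ij}(R):i,j>1\rangle,$$
$$V=\langle x_{iN}(R):i<N\rangle,\qquad V'=\langle x_{Nj}(R):j<N\rangle,\qquad F=\langle x_{1j}(R):j>1\rangle.$$
The groups $V,V',F$ are abelian, and $\pi$ is injective on each of them. The group $\mathcal A_0$ normalises $V$ and $V'$, and $\mathcal B_0$ normalises $F$. Hence $\mathcal A=V\mathcal A_0=\mathcal A_0V$ and $\mathcal B=F\mathcal B_0$. Also $V\subseteq\mathcal B$.

*Claim: $St_N(R)$ equals $Y=\mathcal A\,x_{N1}(R)\,\mathcal B$.*

The group $St_N(R)$ is generated by $\mathcal A$ and $x_{N,N-1}(R)$, and $\mathcal AY=Y$. So it suffices to show $\xi Y\subseteq Y$ for $\xi=x_{N,N-1}(c)$.

Take $\alpha x_{N1}(t)\beta\in Y$. For $1<j<N$, the Steinberg relations give
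$$x_{N1}(t)\mathcal B=x_{1j}(b)\,x_{N1}(t)\mathcal B=x_{j1}(-bt)x_{jN}(b)\,x_{N1}(t)\mathcal B.$$
So, at the cost of changing $\beta$, we may multiply $\alpha$ on the right by $x_{1j}(b)$ or by $x_{j1}(-bt)x_{jN}(b)$.

Let $(a_1,\dots,a_N)$ be row $N-1$ of $\pi(\alpha)$. The row $(a_1,\dots,a_{N-1})$ is unimodular and has length greater than $d$. So moves of the first kind make $(a_2,\dots,a_{N-1})$ unimodular. A move of the second kind preserves these entries and adds $a_jb$ to $a_N$. So we can also arrange $a_N=0$.

Now $\alpha=u\alpha_0$, where $\alpha_0\in\mathcal A_0$ and $u$ is a product of elements $x_{iN}(\cdot)$ with $i\le N-2$. Then ${}^\xi u\in\mathcal A$, and
$$\xi\,\alpha x_{N1}(t)\beta=({}^\xi u)\alpha_0\cdot(\alpha_0^{-1}\xi\alpha_0)x_{N1}(t)\cdot\beta\ \in\ \mathcal AV'\mathcal B=Y.$$
This proves the claim.

Write $\sigma=\alpha x_{N1}(t)\beta$. The $(N,1)$ entry of $\pi(\sigma)$ is $t$, so $t=0$. Hence $\sigma\in\mathcal A\mathcal B=\mathcal A_0F\mathcal B_0$, and we can write
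$$\sigma=\alpha_0\,x_{1N}(b)\,\beta_0\qquad(\alpha_0\in\mathcal A_0,\ \beta_0\in\mathcal B_0).$$
The matrix $\pi(\alpha_0x_{1N}(b))=\pi(\sigma\beta_0^{-1})$ has the form $\operatorname{diag}(1,*)$. Its first column is that of $\pi(\alpha_0)$, so its $(1,N)$ entry is $b$. Thus $b=0$ and $\pi(\alpha_0)=\operatorname{diag}(1,*,1)$.

The element $\alpha_0$ normalises $V$ and $V'$, on which $\pi$ is injective. It therefore commutes with $x_{1N}(R)$ and $x_{N1}(R)$, and hence with
$$w=x_{1N}(1)x_{N1}(-1)x_{1N}(1).$$
For $1<i,j<N$, conjugation by $w$ fixes $x_{ij}(a)$, sends $x_{1j}(a)$ to $x_{Nj}(-a)$, and sends $x_{j1}(a)$ to $x_{jN}(-a)$. So ${}^w\mathcal A_0\subseteq\mathcal B_0$. Therefore $\alpha_0={}^w\alpha_0\in\mathcal B_0$, and $\sigma\in\mathcal B_0$. ∎

Suppose $m\ge\operatorname{sr}(R)+1$. Applying Lemma 4.3 for $N=n,n-1,\dots,m+1$ gives two statements.

- **(S1)** $GL_n(R)=E_n(R)L$.
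- **(S2)** If $\sigma\in St_n(R)$ and $\pi(\sigma)\in L$, then $\sigma$ is a product of generators $x_{pq}(a)$ with $p,q>r$.

Both also hold for $R=\mathbb Z$ and all $m\ge2$. Statement (S1) follows from $E_n(\mathbb Z)=SL_n(\mathbb Z)$. For (S2), the equality $E_m(\mathbb Z)=SL_m(\mathbb Z)$ reduces us to the case $\pi(\sigma)=1$. By [Mi, Theorem 10.1], for $n\geq3$ the kernel of $\pi$ on $St_n(\mathbb Z)$ is generated by $(x_{12}(1)x_{21}(-1)x_{12}(1))^4$. By symmetry we may replace the indices $1,2$ with $n-1,n$, which gives (S2).

### 4.4. Completion of the proof

Let $z_1,\dots,z_k\in U^+\cup U^-$. Put $g_i=z_1\cdots z_i$ and $g=g_k$. Then $(e,e_{g_1},\dots,e_{g_k})$ is an $E$-path, and by §4.1 every $E$-path starting at $e$ arises in this way. Let $s=\bar e\,\bar e_{g_1}\cdots\bar e_{g_k}$ be its product. By the definition of the action,
$$(\bar e,1)\,\hat z_1\cdots\hat z_k=(s,g).\tag{4.4}$$
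Since $ez_ie=e$ for each $i$, we also have
$$\phi(s)=ez_1ez_2e\cdots z_ke\,g^{-1}=eg^{-1}.\tag{4.5}$$

*Surjectivity.* Let $u\in GL_r(R)$. By (S1), some matrix $g=\operatorname{diag}(u^{-1},h)$ lies in $E_n(R)$. The group $E_n(R)$ is generated by $U^+\cup U^-$, since every other elementary matrix is a commutator of elements of this set. Write $g=z_1\cdots z_k$ accordingly. Then $e_g=e$, so $s\in H$. By (4.5), $\phi(s)=\operatorname{diag}(u,0)$.

*Injectivity.* Let $s\in H$ with $\phi(s)=e$. Write $s$ as the product along an $E$-path from $e$ to $e$, with $z_i$ and $g$ as above. Since $e_g=e$, the matrix $g$ is block diagonal. By (4.5) its upper block is $I_r$, so $g\in L$.

Write each $z_i$ as a product of elementary matrices from the same group $U^\pm$. Replacing these matrices by Steinberg generators gives $\sigma\in St_n(R)$ with
$$\pi(\sigma)=g,\qquad\theta(\sigma)=\hat z_1\cdots\hat z_k.$$
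By (S2), $\sigma$ is a product of generators $x_{pq}(a)$ with $p,q>r$. Since $z\mapsto\hat z$ is a homomorphism on $L$, it follows that $\theta(\sigma)=\hat g$. Now (4.4) and (4.1) give
$$(s,g)=(\bar e,1)\hat g=(\bar e,g).$$
Hence $s=\bar e$. This proves Theorem C, and with it Corollary D. ∎
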